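# Existence of spiral wave chimeras in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kuramoto–Shima model of nonlocally coupled phase oscillators on $\mathbb R^2$ has spiral wave chimeras for every sufficiently small positive phase lag $\alpha$. These are Archimedean spirals of phase-locked oscillators surrounding a disc of drifting ones. We prove the frequency and core-radius formulas predicted by Martens, Laing and Strogatz. We also find the asymptotic wavenumber, which is smaller than every power of $\alpha$, with its prefactor in closed form.

## 1. Introduction

### The problem

Consider identical oscillators

$$\partial_t\phi(x,t)=\omega-\int_{\mathbb R^2}G(x-y)\sin\big(\phi(x,t)-\phi(y,t)+\alpha\big)\,dy. \tag{1}$$

Suppose their mean field is $W(x)e^{i\Omega t}$, with $\Delta=\omega-\Omega>0$. Then $u=\phi-\Omega t-\arg W+\alpha$ satisfies $\dot u=\Delta-|W|\sin u$. Where $|W|>\Delta$, an oscillator locks at the stable equilibrium. Where $|W|<\Delta$, it drifts, with invariant density proportional to $(\Delta-|W|\sin u)^{-1}$. In both cases the mean of $e^{iu}$ is $h(\Delta/|W|)$, where

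$$h(z)=\sqrt{1-z^2}+iz\quad(0\le z\le1),\qquad h(z)=i\big(z-\sqrt{z^2-1}\big)\quad(z\ge1).$$

This gives the self-consistency equation of Shima and Kuramoto [2]:

$$W=G*a,\qquad a=e^{-i\alpha}\,h\!\left(\frac{\Delta}{|W|}\right)\frac W{|W|}, \tag{2}$$

with $a=0$ where $W=0$. A solution $(\Delta,W)$ is an exact, uniformly rotating state of the continuum (Vlasov) formulation of (1). It is a *spiral wave chimera* if $W$ is a spiral whose core drifts and whose arms are locked.

### Previous results

Kuramoto and Shima found these states numerically [1, 2], and they were later observed experimentally [3].

The main analytical result on the plane is that of Martens, Laing and Strogatz [4]. For the Gaussian kernel and one arm, they expanded (2) formally in $\alpha$ and predicted

$$\Delta=\alpha+O(\alpha^2),\qquad \text{core radius}=\frac{2\alpha}{\sqrt\pi}+O(\alpha^2).$$

They treated the first-order integral equation numerically and did not determine the wavenumber of the arms. On the sphere and the torus, spiral chimeras have been studied by perturbation theory, by reductions for special kernels, and by numerical continuation [5–7]. To my knowledge, existence on the plane has not been proved for any kernel or any $\alpha\ne0$.

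There are rigorous results for *coherent* spirals. For the complex Ginzburg–Landau equation with small twist $q$, existence is due to Kopell and Howard [8]. Hagan [9] formally derived an exponentially small wavenumber, and Aguareles, Baldomá and Seara [10] proved that formula with relative error $O(1/|\log q|)$. Jaramillo [11] treats coherent spirals of a nonlocal Ginzburg–Landau equation whose kernel has a rational symbol, and presents this as a first step towards chimeras.

### The result

Throughout, $G\ge0$ is radial and nonincreasing, has integral $1$ and finite moments of all orders, and satisfies $G(x)\le C(1+|\log|x||)$. The number $n$ of arms and the kernel satisfy one of the following:

- **(I)** $n=1$, and $G$ is any such kernel.
- **(II)** $n\ge1$ is arbitrary, and $G(x)=\pi^{-1}e^{-|x|^2}$.

Let $\gamma$ be Euler's constant. Put $\hat G(\xi)=\int G(y)\cos(\xi y_1)\,dy$ and

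$$D=\frac14\int|y|^2G\,dy,\qquad \log\ell=\frac1{4D}\int|y|^2\log|y|\,G\,dy,$$

$$r_0=\ell\exp\left(\frac{\Gamma'(n/2)}{\Gamma(n/2)}+\gamma-1+\frac1n\right).$$

For $n=1$ this gives $r_0=\ell/4$. Set $c_0=\pi\int_0^\infty G(t)\,dt$ in case (I), and $c_0=\Gamma(1+n/2)/n!$ in case (II).

**Theorem.** *There is $\alpha_0>0$ such that, for every $0<\alpha<\alpha_0$, equation (2) has a solution*

$$\Delta>0,\qquad W=A(r)e^{i(n\theta+\Psi(r))}\in C^1(\mathbb R^2),$$

*with $A>0$ for $r>0$ and with the following properties.*

1. **Incoherent core.** *There is $\rho>0$ such that $A<\Delta$ on $[0,\rho)$ and $A>\Delta$ on $(\rho,\infty)$. As $\alpha\to0$, $\rho\sim(\alpha/c_0)^{1/n}$. For the Gaussian with $n=1$, $\rho=2\alpha/\sqrt\pi+O(\alpha^2)$.*

2. **Archimedean arms.** *There is $k_\infty>0$ such that $\Psi'(r)\to-k_\infty$ and $A(r)\to\hat G(k_\infty)$ as $r\to\infty$. Moreover, $\Delta=\hat G(k_\infty)\sin\alpha$.*

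3. **Wavenumber.**
$$k_\infty=\frac{2e^{-\gamma}}{r_0\,\alpha}\exp\left(-\frac{\pi}{2n\alpha}\right)\left(1+O\big(\alpha^{1/(16n)}\big)\right).$$

Case (I) includes all four kernels considered in [4]:

| $G$ | $\lim\rho/\alpha$ | $\lim\alpha e^{\pi/(2\alpha)}k_\infty$ |
|---|---|---|
| $\pi^{-1}e^{-r^2}$ | $2/\sqrt\pi$ | $8e^{-(1+\gamma)/2}$ |
| $(2\pi)^{-1}K_0(r)$, the kernel of [2] | $4/\pi$ | $4/e$ |
| $(2\pi)^{-1}e^{-r}$ | $2$ | $8e^{-11/6}$ |
| $\pi^{-1}\mathbf 1_{r<1}$ | $1$ | $8e^{1/4-\gamma}$ |

The theorem gives $\sin\alpha-\Delta\sim D\alpha k_\infty^2$. Thus $\Delta$ is independent of the kernel to all orders in $\alpha$, which explains a numerical observation in [4]. We make no claim about uniqueness or stability.

### Method

The guiding idea comes from [11]. Weights at both the origin and infinity restore Fredholm properties of the phase operator. The exponentially small wavenumber is obtained separately, from a viscous eikonal eigenvalue problem with an $r^{-2}$ inhomogeneity. For the Hopf–Cole treatment of that problem, see also [9, 12].

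Here $\hat G$ need not be rational, $h$ is not Lipschitz, and $\Delta/|W|$ is unbounded. We therefore keep the potential in the eikonal equation as an unknown. We solve the eigenvalue problem exactly for each potential and close the argument with a topological fixed point theorem. No theorem of [11] or [12] is used.

**Notation.** Implicit constants depend only on $G$, $n$ and displayed exponents, and $\alpha$ is always sufficiently small. Put

$$\langle r\rangle=1+|r|,\qquad \sigma(r)=\max(1,r^{-1/4}),\qquad \tau=\langle s-r\rangle,\qquad \eta=\frac1{8n}.$$

The fixed exponent $m$ may change from line to line. Radial functions are identified with functions on $(0,\infty)$. For these, "locally" means on compact subsets of $(0,\infty)$. The Laplacian is $\nabla^2$.

## 2. The radial kernel

Define the symmetric kernel

$$\mathcal K(r,s)=\int_0^{2\pi}G(|r-se^{i\theta}|)\cos n\theta\,d\theta .$$

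Then $G*(fe^{in\theta})=e^{in\theta}\int\mathcal K(r,s)f(s)s\,ds$ for radial $f$. Set

$$A_0(r)=\int_0^\infty\mathcal K(r,s)s\,ds,\qquad P(r,ds)=\frac{\mathcal K(r,s)s\,ds}{A_0(r)}.$$

Write $E_r$ for integration in $s$ against $P(r,ds)$, and $Pf(r)=E_rf$. Let $Q(r,ds)$ be the kernel of $f\mapsto G*f$ on radial functions.

**Lemma 1.**

(a) *$\mathcal K\ge0$. The function $A_0$ is continuous and positive, $A_0\sim c_0r^n$ at $0$, and $1-A_0=Dn^2r^{-2}+O(r^{-3})$ at infinity.*

(b) *For every $m$,*
$$E_r(\sigma^3\tau^m)+E_r(A_0^{-3/4}\tau^m)\lesssim1,\qquad E_r(A_0^{-1-\eta}\tau^m)\lesssim\sigma(r).$$

(c) *$\int\sigma(s)\tau^m\,|P-Q|(r,ds)\lesssim\langle r\rangle^{-2}$. The same bound holds for the nonnegative kernel $Q-A_0P$.*

(d) *$E_r(s-r)=O(\langle r\rangle^{-1})$ and $E_r(s-r)^2=2D+O(\langle r\rangle^{-1})$.*

(e) *$P$ and $Q$ map $\{f:|f|\le\sigma\langle\cdot\rangle^m\}$ to locally equicontinuous families. Also, $P(1/A_0)$ is continuous.*

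*Proof.* Write $G=\int\mathbf 1_{|x|<t}\,d\mu(t)$ with $\mu\ge0$. Our assumptions give $\int t^p\,d\mu<\infty$ for every $p>0$. They also give $\langle y\rangle^mG\in L^p$ for $1\le p<\infty$. By Hölder's inequality,

$$\sup_r\int(1+s^{-p})\tau^mQ(r,ds)<\infty\qquad(0\le p<2). \tag{3}$$

If $|x|=r$ and $\vartheta$ is the angle between $x$ and $x+y$, then

$$A_0(r)Pf(r)=\int G(y)\cos(n\vartheta)f(|x+y|)\,dy.$$

Let $y_\parallel,y_\perp$ be the components of $y$ along and across $x$. For all $y$,

$$0\le1-\cos n\vartheta\lesssim\frac{|y|^2}{r^2},\qquad 1-\cos n\vartheta=\frac{n^2y_\perp^2}{2r^2}+O\Big(\frac{|y|^3}{r^3}\Big), \tag{4}$$

and $|x+y|-r=y_\parallel+O(|y|^2/r)$. These follow from Taylor's formula when $|y|\le r/2$ and are immediate otherwise. In particular, we obtain the expansion of $A_0$ at infinity.

*Case (I).* We have $\mathcal K=\int\mathcal K_t\,d\mu(t)$, where $\mathcal K_t$ vanishes unless $|r-t|<s<r+t$. On this interval, $\mathcal K_t=2\sin\theta_t$, where $\theta_t$ is the angle opposite $t$ in the triangle with sides $r,s,t$. Thus $0<s\mathcal K_t\le2\min(s,t)$ on an interval of length $2\min(r,t)$.

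Substituting $s=t+ru$ gives, as $r\to0$,

$$r^{-1}\int s\mathcal K_t\,ds\longrightarrow2t\int_{-1}^1\sqrt{1-u^2}\,du=\pi t.$$

The left side is at most $4t$, so $A_0\sim c_0r$. For $r\le1$ we also get

$$\int s^{1-p}\tau^m\mathcal K_t\,ds\lesssim r\,t^{1-p}\langle t\rangle^m\qquad(p=0,\tfrac34),$$

$$\int s^{-1/8}\tau^m\mathcal K_t\,ds\lesssim\min(r,t)^{7/8}\langle t\rangle^m\le r^{3/4}t^{1/8}\langle t\rangle^m.$$

Integrating in $\mu$ proves (b) for $r\le1$. For $r\ge1$, use $P\lesssim Q$ and (3).

*Case (II).* Here $\mathcal K=2e^{-r^2-s^2}I_n(2rs)$, and

$$\frac{(rs)^n}{n!}\le I_n(2rs)\le\frac{(rs)^n}{n!}e^{2rs}.$$

Hence $A_0\sim c_0r^n$ and $P(r,ds)\lesssim\langle r\rangle^ns^{n+1}e^{-(r-s)^2}ds$. Use this bound when $\min(r,s)\le1$, and $P\lesssim Q$ otherwise. This proves (b), even with $1$ in place of $\sigma(r)$.

In both cases, (c) and (d) follow from (b) and (3) when $r\le1$. When $r\ge1$, they follow from (4), the expansion of $|x+y|$, and

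$$|P-Q|\le(A_0^{-1}-1)Q+(Q-A_0P).$$

The continuity assertions follow from continuity of translations of $G$ in polynomially weighted $L^p$. For $P(1/A_0)$ in case (II), use the explicit kernel. ∎

**Lemma 2.** *As $R\to\infty$, $\int_0^R(1-A_0)r\,dr=Dn^2\log(R/r_0)+o(1)$.*

*Proof.* Let $A_\circ(r)$ be the mean of $\cos n\vartheta$ over $|y|=1$. By (4),

$$F(R):=\int_0^R(1-A_\circ)r\,dr=\tfrac{n^2}4\log(R/c_n)+o(1)$$

for a constant $c_n>0$ depending only on $n$. Since $A_0(r)=\int G(y)A_\circ(r/|y|)\,dy$, dominated convergence gives

$$\int_0^R(1-A_0)r\,dr=\int G(y)|y|^2F(R/|y|)\,dy=Dn^2\log\frac R{c_n\ell}+o(1).$$

It suffices to compute $c_n$ for the Gaussian, where $D=1/4$ and $\log\ell=(1-\gamma)/2$. The identity $1=n\int_0^\infty J_n(\xi r)\,d\xi/\xi$ gives $A_0=n\int_0^\infty e^{-\xi^2/4}J_n(\xi r)\,d\xi/\xi$. By Fubini's theorem,

$$\int_0^\infty A_0r^{z-1}dr=\frac n4\,\frac{\Gamma(\frac{n+z}2)\Gamma(-\frac z2)}{\Gamma(1+\frac{n-z}2)}\qquad(-n<z<0).$$

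Splitting the integral at $r=1$ shows that its meromorphic continuation to $0<z<2$ is $\int_0^\infty(A_0-1)r^{z-1}dr$. Expanding at $z=2$, we find that as $\delta\downarrow0$,

$$\int_0^\infty(1-A_0)r^{1-\delta}dr=\frac{n^2}4\left(\frac1\delta+\frac{1-\gamma}2-\frac{\Gamma'(n/2)}{\Gamma(n/2)}-\frac1n\right)+o(1).$$

The left side also equals $\frac{n^2}4(\delta^{-1}-\log(c_n\ell))+o(1)$. Thus $c_n\ell=r_0$. ∎

## 3. The phase operator in doubly weighted spaces

Let $X_p$ be the space of real continuous functions on $(0,\infty)$ with

$$\|f\|_p=\sup_r\frac{\langle r\rangle^p|f(r)|}{\sigma(r)}<\infty.$$

For $f\in X_0$, define $\chi[f]$ by

$$\chi(0)=0,\qquad\chi'(r)=-\frac1{Dr}\int_0^rf(s)s\,ds.$$

Thus $-D\nabla^2\chi=f$.

**Lemma 3.** *There is a convolution operator $B$, bounded on $X_p$ for $0\le p\le3$, such that*

$$\Psi[f]:=\chi[f]+Bf\quad\text{satisfies}\quad(I-Q)\Psi[f]=f.$$

*Proof.* Green's formula for circular means gives $(I-Q)\chi[f]=M*f$, where

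$$M(z)=\frac1{2\pi D}\int_{|y|>|z|}G(y)\log\frac{|y|}{|z|}\,dy,\qquad \hat M=\frac{1-\hat G}{D|\xi|^2}.$$

Define $M_2$ by the same formula with $M$ in place of $G$, keeping $D$ unchanged. Both kernels have finite moments of all orders.

We use Wiener's lemma for polynomial weights [13]: an element of the convolution algebra $\mathbb C\delta_0\oplus L^1(\langle y\rangle^3dy)$ is invertible if its Fourier transform is bounded away from zero. The function

$$1-\hat G+\hat M=(1-\hat G)\Big(1+\frac1{D|\xi|^2}\Big)$$

is positive and tends to $1$ at both zero and infinity. We may therefore define the real radial measure

$$B=(\delta_0-M+M_2)*(\delta_0-G+M)^{-1}.$$

Its symbol is $(1-\hat M)/(1-\hat G)$. Hence $(I-Q)Bf=f-M*f$, which proves the identity.

Finally, $|r-te^{i\theta}|\ge r|\sin(\theta/2)|$. The mean of $\sigma(|x+y|)$ over any circle $|y|=t$ is therefore $O(\sigma(|x|))$. Together with $\langle x+y\rangle^{-p}\le\langle x\rangle^{-p}\langle y\rangle^p$, this proves boundedness. Continuity of $Bf$ follows by dominated convergence. ∎

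Define the preconditioned phase operator $Tf=(I-P)\Psi[f]$.

**Proposition 4.**

(a) *$T$ is invertible on $X_0$, $X_{3/2}$ and $X_{5/2}$. The operator $T^{-1}-I$ is bounded from $X_0$ to $X_1$ and from $X_{3/2}$ to $X_{5/2}$. It maps bounded subsets of $X_0$ to locally equicontinuous families.*

(b) *Put $g=P(1/A_0)-1$ and $V=(Dn^2)^{-1}T^{-1}g$. Then $V-\langle r\rangle^{-2}\in X_{5/2}$, and*

$$\int_0^RV(r)r\,dr=\log(R/r_0)+O(R^{-1/2})\qquad(R\ge1). \tag{5}$$

*Proof.* **Fredholm property.** Write $T=I+S$, where $Sf=(Q-P)\Psi[f]$. For $0\le p\le3$, $p\ne2$, the definitions give

$$|\Psi[f](s)-\chi[f](r)|\lesssim\|f\|_p\,\sigma(s)\tau^m\langle r\rangle^{1-\min(p,2)}. \tag{6}$$

Since $Q-P$ annihilates constants, Lemma 1(c) yields

$$|Sf(r)|\lesssim\|f\|_p\langle r\rangle^{-1-\min(p,2)}. \tag{7}$$

For $p=0,\frac32,\frac52$, this bound is $o(\sigma\langle r\rangle^{-p})$ at both zero and infinity. By Lemma 1(e) and Arzelà–Ascoli, $S$ is compact on $X_p$. Thus $T$ is Fredholm of index zero.

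**A flux identity.** With $\Psi=\Psi[f]$, we have

$$A_0Tf-f=\int(\Psi(s)-\Psi(r))\,(Q-A_0P)(r,ds).$$

The measure $(Q-A_0P)(r,ds)\,r\,dr$ is symmetric in $r,s$. If $f\in X_{3/2}$, the antisymmetric integrand is absolutely integrable against it, by (6) and Lemma 1(c). Therefore

$$\int_0^\infty(A_0Tf-f)\,r\,dr=0\qquad(f\in X_{3/2}). \tag{8}$$

**Injectivity.** Suppose $f\in X_0$ and $Tf=0$. Iterating (7) gives $f\in X_3$, and then (8) gives $\int fr\,dr=0$. Consequently, $\chi'=O(r^{-2})$ at infinity and $\Psi-\Psi(\infty)=O(\sigma\langle r\rangle^{-1})$.

Multiply $(I-P)\Psi=0$ by $rA_0(\Psi-\Psi(\infty))$ and integrate. The double integral converges absolutely, so symmetry gives

$$\iint\mathcal K(r,s)(\Psi(r)-\Psi(s))^2\,rs\,dr\,ds=0.$$

In case (II), $\mathcal K>0$, so $\Psi$ is constant. In case (I), choose $t>0$ in the support of $\mu$. Then $\mathcal K(r,s)>0$ whenever $|r-s|<t<r+s$. Thus $\Psi$ is constant on $(t/2,\infty)$, and $\Psi(r)=\Psi(t)$ for $r\le t/2$. In both cases $f=(I-Q)\Psi=0$.

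Hence $T$ is invertible. The rest of (a) follows from $T^{-1}-I=-ST^{-1}$.

**The potential.** Lemma 1 gives $g=Dn^2\langle r\rangle^{-2}+O(\sigma\langle r\rangle^{-3})$. Part (a) then gives $V-\langle r\rangle^{-2}\in X_{5/2}$. Moreover,

$$A_0g-(1-A_0)=\int\mathcal K(r,s)\Big(\frac1{A_0(s)}-\frac1{A_0(r)}\Big)s\,ds.$$

The integral of the absolute value is $O(\langle r\rangle^{-3})$. By antisymmetry, the right side therefore integrates to zero against $r\,dr$. Combining this with (8) gives

$$\int_0^\infty\big(Dn^2V-(1-A_0)\big)r\,dr=0.$$

Now (5) follows from Lemma 2 and $V=r^{-2}+O(r^{-5/2})$. ∎

## 4. The eikonal eigenvalue problem

Set

$$q=\tan\alpha,\qquad\nu=nq,\qquad\varepsilon=\alpha^{\eta/2},\qquad k_*=\frac2{qr_0}e^{-\gamma-\pi/(2\nu)}.$$

We measure errors with the weight

$$\lambda(r)=\langle r\rangle^{-1}+k_*.$$

It satisfies $\lambda\le2$ and $\lambda(s)\le\tau\lambda(r)$.

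**Proposition 5.** *Let $U$ be continuous on $(0,\infty)$, with $|U-V|\le\varepsilon\sigma\lambda^{5/2}$. There are $k>0$ and a radial function $\chi$, with $\chi(0)=\chi'(0)=0$, such that*

$$-\nabla^2\chi=q\,(n^2U+\chi'^2-k^2). \tag{9}$$

*Uniformly in $U$,*

$$k=k_*(1+O(\varepsilon)),\qquad\limsup_{r\to\infty}|\chi'(r)+k|\lesssim\alpha k, \tag{10}$$

$$k+|\chi'|\lesssim\alpha\lambda^{5/6},\qquad|\chi''|+|\nabla^2\chi|\lesssim\alpha\sigma\lambda^{5/3}. \tag{11}$$

*The map $U\mapsto(k,\chi')$ is continuous for locally uniform convergence.*

*Proof.* The substitutions $u=e^{q\chi}$ and $\kappa=qk$ turn (9) into

$$u''+u'/r=(\kappa^2-\nu^2U)u. \tag{12}$$

Put $\kappa_*=qk_*$ and take $\kappa\in[\kappa_*/2,2\kappa_*]$. Define

$$R_1=\nu^2/\kappa_*,\qquad R_2=\nu^{1/2}/\kappa_*,\qquad L=\log(2/\nu^2)-\gamma.$$

Then $\nu\log(R_1/r_0)=\pi/2-\nu L$, and $k_*^{5/2}R_2^2$ is smaller than every power of $\alpha$. For $r\ge1$,

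$$|U-r^{-2}|\lesssim r^{-5/2}+k_*^{5/2}.$$

We match the values of $y=-u/(ru')$ at $R_1$.

**The regular solution.** Let $u(0)=1$. The Volterra equation

$$ru'=\int_0^r(\kappa^2-\nu^2U)u\,s\,ds$$

gives $u=1+O(\nu^2)$ and $u'=O(\nu^2r^{3/4})$ on $(0,1]$. Define a continuous angle by $\tan\Theta=-ru'/(\nu u)$ and $\Theta(0)=0$. Then $\Theta(1)=\nu\int_0^1Us\,ds+O(\nu^3)$, and

$$\Theta'=\nu rU+\nu(r^{-1}-rU)\sin^2\Theta-\frac{\kappa^2r}\nu\cos^2\Theta.$$

On $[1,R_1]$, the last term has integral $O(\nu^3)$ and the others are $O(\nu/r)$. Hence $|\Theta|\lesssim\nu(1+\log r)$. Substituting this bound shows that the middle term also has integral $O(\nu^3)$. By (5),

$$\Theta(r)=\nu\log(r/r_0)+O(\nu\varepsilon+\nu r^{-1/2})\qquad(1\le r\le R_1). \tag{13}$$

Since $L\to\infty$ as $\alpha\to0$, we have $|\Theta|\le\pi/2-\nu$ on this interval. Thus $u>0$ up to $R_1$, and

$$y_{\rm in}(R_1)=\nu^{-1}\cot\Theta(R_1)=L+O(\varepsilon). \tag{14}$$

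**The decaying solution.** For $r\ge R_2$ we have $\nu^2|U|\lesssim\nu\kappa^2$. The coefficient in (12) therefore lies between $\kappa_-^2$ and $\kappa_+^2$, where $\kappa_\pm=\kappa(1\pm C\nu)$.

By the maximum principle, (12) has a unique bounded solution on $[R_2,\infty)$ with $u(R_2)=1$. It is positive, decays exponentially, and depends continuously on $\kappa$. Comparison with $K_0(\kappa_\pm\,\cdot)$ on each half-line $[r,\infty)$ gives

$$\kappa_-\frac{K_1(\kappa_-r)}{K_0(\kappa_-r)}\le-\frac{u'}u\le\kappa_+\frac{K_1(\kappa_+r)}{K_0(\kappa_+r)}. \tag{15}$$

As $z\to0$, $K_0(z)/(zK_1(z))=\log(2/z)-\gamma+O(z^2\log^2z)$. Consequently,

$$y_{\rm out}(R_2)=\log\frac2{\kappa R_2}-\gamma+O(\nu\log^2\nu).$$

On $[R_1,R_2]$,

$$ry'=-1+(\kappa^2-\nu^2U)r^2y^2=-1+O(\nu y^2).$$

Integrate backwards from $R_2$. A continuity argument gives $1\le y_{\rm out}\le3|\log\nu|$ throughout. Thus $u$ stays positive, and

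$$y_{\rm out}(R_1)=L-\log(\kappa/\kappa_*)+O(\nu|\log\nu|^3). \tag{16}$$

**Matching.** By the intermediate value theorem, (14) and (16) agree for some $\kappa=\kappa_*(1+O(\varepsilon))$. This gives a positive, regular, decaying solution of (12). Together with (15), it proves (10).

The value of $\kappa$ is unique. Indeed, regular decaying solutions for different values of $\kappa$ are orthogonal in $L^2(r\,dr)$, so they cannot both be positive.

**Bounds.** On $(0,1]$, $|\chi'|\lesssim\alpha r^{3/4}$. For $1\le r\le e^{1/\nu}$, (13) gives

$$|\chi'|=\frac{n|\tan\Theta|}r\lesssim\frac{\alpha(1+\log r)}r.$$

For $r\ge e^{1/\nu}$, use $|\Theta|\le\pi/2-\nu$, then $y_{\rm out}\ge1$, then (15), on the three successive ranges. These give

$$|\chi'|\lesssim\frac1{\nu r}+k_*\lesssim\alpha\lambda^{5/6}.$$

The remaining bounds in (11) follow from (9) and $\chi''=\nabla^2\chi-\chi'/r$.

Finally, let $U_j\to U$ locally uniformly. Along any subsequence on which $\kappa_j$ converges, the regular solutions converge locally in $C^1$. Their limit is positive by (11) and decays by (15). Uniqueness proves continuity. ∎

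## 5. Construction of the solution

Let $\mathcal C$ be the set of pairs of real continuous functions $(U,b)$ on $(0,\infty)$ satisfying

$$|U-V|\le\varepsilon\sigma\lambda^{5/2},\qquad|b|\le\alpha^{1/4}\lambda^{5/2}.$$

It is a nonempty closed convex set in the Fréchet space $C(0,\infty)^2$. Given $(U,b)\in\mathcal C$, take $(k,\chi)$ from Proposition 5 and put

$$f=-D\nabla^2\chi,\qquad\Psi=\Psi[f]=\chi+Bf,$$

$$\beta=1-D\chi'^2+b,\qquad A=A_0\beta,\qquad\Delta=(1-Dk^2)\sin\alpha.$$

Define

$$j=e^{-i\alpha}h(\Delta/A)-1,\qquad\Phi_r(s)=\Psi(s)-E_r\Psi,\qquad Z(r)=E_r\big[e^{i\Phi_r}(1+j)\big].$$

For $W=Ae^{i(n\theta+\Psi)}$, equation (2) reads $\beta e^{i\Psi}=e^{iP\Psi}Z$. It therefore holds if

$$\beta=|Z|,\qquad Tf=\arg Z. \tag{17}$$

**Lemma 6.** *Uniformly on $\mathcal C$, we have $Z=1+O(\alpha^{1/2})$ and*

$$|Z|=1-D\chi'^2+O(\alpha^{1/2}\lambda^{5/2}), \tag{18}$$

$$\arg Z=q\big(g+D(\chi'^2-k^2)\big)+O(\alpha^{1+\eta}\sigma\lambda^{5/2}). \tag{19}$$

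*Proof.* **The local nonlinearity.** Put

$$z=\Delta/A,\qquad d=\frac z{\sin\alpha}-1,\qquad d_0=A_0^{-1}-1+D(\chi'^2-k^2).$$

By (11) and $0\le1-A_0\lesssim\lambda^2$,

$$|d_0|\lesssim A_0^{-1}\lambda^{5/3},\qquad|d-d_0|\lesssim\alpha^{1/4}A_0^{-1}\lambda^{5/2}.$$

On $[1,\infty)$ we have $z\lesssim\alpha$, so

$$j=e^{i(\arcsin z-\alpha)}-1=iqd+O(\alpha^2d^2).$$

On $(0,1)$ we have $\lambda\asymp1$ and $z\asymp\alpha/A_0$. There we use

$$h(z)=1+iz+O(z^{1+\eta}),\qquad|h(z)-1|\lesssim\min(1,z).$$

These hold for every $z\ge0$, including the drifting range $z>1$. Combining the two regions gives

$$|j-iqd_0|\lesssim\alpha^{1+\eta}A_0^{-1-\eta}\lambda^{5/2}, \tag{20}$$

$$|j|\lesssim\alpha^{1/2}A_0^{-1/2}\lambda^{5/3},\qquad|\operatorname{Re}j|\lesssim\alpha^{1/2}A_0^{-1/2}\lambda^{5/2}. \tag{21}$$

**Phase differences.** The proof of Lemma 3 also applies to the weight $\lambda^{5/3}$, so (11) gives

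$$|Bf|\lesssim\alpha\sigma\lambda^{5/3}. \tag{22}$$

For the rest of this proof, write $\lambda=\lambda(r)$. Taylor's formula, (11), (22) and the integrability of $\sigma$ at zero give

$$\Phi_r(s)=\chi'(r)(s-E_rs)+O\big(\alpha\sigma(s)\tau^m\lambda^{5/3}\big).$$

By Lemma 1(b) and (d),

$$E_r\Phi_r=0,\qquad E_r\Phi_r^2=2D\chi'^2+O(\alpha^2\lambda^{5/2}),\qquad E_r|\Phi_r|^3\lesssim\alpha^3\lambda^{5/2}.$$

Also, by (21) and Lemma 1(b),

$$E_r|\Phi_rj|\le(E_r|\Phi_r|^3)^{1/3}(E_r|j|^{3/2})^{2/3}\lesssim\alpha^{3/2}\lambda^{5/2}.$$

Expanding the exponential now gives

$$Z=1-D\chi'^2+E_rj+O(\alpha^{3/2}\lambda^{5/2}). \tag{23}$$

**Conclusion.** Equations (21) and (23) imply

$$|Z-1|\lesssim\alpha^{1/2}\lambda^{5/3},\qquad\operatorname{Re}Z=1-D\chi'^2+O(\alpha^{1/2}\lambda^{5/2}).$$

Since $|Z|=\operatorname{Re}Z+O(|Z-1|^2)$, this proves (18).

By (11), $E_r(\chi'^2)=\chi'(r)^2+O(\alpha^2\lambda^{5/2})$. Thus (20), (23) and Lemma 1(b) give (19) with $\operatorname{Im}Z$ in place of $\arg Z$. In particular, $|\operatorname{Im}Z|\lesssim\alpha\sigma\lambda^{5/3}$. Finally,

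$$|\arg Z-\operatorname{Im}Z|\lesssim|\operatorname{Im}Z|\,|Z-1|\lesssim\alpha^{3/2}\sigma\lambda^{5/2}.$$

This proves (19). ∎

Define $\mathcal F(U,b)=(\tilde U,\tilde b)$ by

$$qD\,(n^2\tilde U+\chi'^2-k^2)=T^{-1}\arg Z,\qquad\tilde b=|Z|-1+D\chi'^2.$$

By (9), a fixed point of $\mathcal F$ satisfies (17).

**$\mathcal F$ maps $\mathcal C$ into itself.** The bound on $\tilde b$ follows from (18).

Any continuous $F$ with $|F|\le\sigma\lambda^p$ splits as $F_1+F_2$, with $\|F_1\|_p\lesssim1$ and $\|F_2\|_0\lesssim k_*^p$. Indeed, take $F_1=F\langle r\rangle^{-p}/(\langle r\rangle^{-p}+k_*^p)$. Proposition 4(a) therefore gives

$$|F|\le\sigma\lambda^{5/2}\ \Longrightarrow\ |T^{-1}F|\lesssim\sigma\lambda^{5/2},$$

$$|F|\le\sigma\lambda^{3/2}\ \Longrightarrow\ |(T^{-1}-I)F|\lesssim\sigma\big(\langle r\rangle^{-5/2}+k_*^{3/2}\langle r\rangle^{-1}\big)\lesssim\sigma\lambda^{5/2}.$$

Apply the first implication to the error in (19). Apply the second to $\chi'^2-k^2=O(\alpha^2\lambda^{3/2})$. Since $T^{-1}g=Dn^2V$, we obtain

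$$|\tilde U-V|\le C(\alpha^\eta+\alpha^2)\sigma\lambda^{5/2}\le\varepsilon\sigma\lambda^{5/2}.$$

**The image is relatively compact.** The functions $Z=e^{-iP\Psi}P[e^{i\Psi}(1+j)]$ are locally equicontinuous by Lemma 1(e). So are $\chi'$, by (11), and $T^{-1}\arg Z$, by Proposition 4(a). Arzelà–Ascoli applies.

**$\mathcal F$ is continuous.** Along a convergent sequence in $\mathcal C$, Proposition 5 gives convergence of $k$, $\chi'$ and $f$. Dominated convergence and continuity of $h$ then give convergence of $\Psi$ and $Z$. The functions $T^{-1}\arg Z$ are bounded in $X_0$ and locally equicontinuous. By dominated convergence, each subsequential limit $F$ solves the limiting equation $TF=\arg Z$. Injectivity of $T$ identifies that limit.

The Schauder–Tychonoff theorem now gives a fixed point, and hence a solution of (2) on $\mathbb R^2\setminus\{0\}$. Since $A\lesssim A_0$, both $W$ and $a$ extend continuously by zero at the origin, where (2) holds by symmetry.

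The representation $G=\int\mathbf 1_{|x|<t}\,d\mu$ shows that $\nabla G$ is a finite measure without atoms. Therefore $\nabla W=\nabla G*a$ is bounded and continuous. This proves the existence assertion of the theorem.

## 6. The far field

Estimate (10) does not yet show that $\Psi'$ has a limit. We prove this by showing that every limit of translates is a plane wave.

Let $r_i\to\infty$. For large $r$ we have $a=e^{i\varphi}$, where

$$\varphi=n\theta+\Psi+\arcsin(\Delta/A)-\alpha$$

has bounded gradient. A subsequence of $\varphi((r_i,0)+x)-\Psi(r_i)$ therefore converges locally uniformly. The limit depends only on the first coordinate; call it $\psi:\mathbb R\to\mathbb R$.

Put $G_1(y)=\int G(y,y_2)\,dy_2$. In the locked region, $\operatorname{Im}(e^{i\alpha}a\overline W)=\Delta$. Passing to the limit gives

$$\int_{\mathbb R}G_1(y)\sin\big(\psi(x)-\psi(x-y)+\alpha\big)\,dy=\Delta. \tag{24}$$

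For $r\ge1$ we have $\arcsin(\Delta/A)-\alpha=O(\alpha\lambda^{5/3})$. Together with (10) and (22), this gives

$$|\psi(x)-\psi(x-y)+ky|\lesssim\alpha k\langle y\rangle. \tag{25}$$

**Lemma 7.** *Every continuous $\psi$ satisfying (24) and (25) is affine.*

*Proof.* Fix $t$ and put $v(x)=\psi(x+t)-\psi(x)$. This function is bounded. Subtracting two copies of (24) gives

$$\mathcal Lv(x):=\int c(x,y)\big(v(x)-v(x-y)\big)\,dy=0.$$

Here $c(x,y)$ is $G_1(y)$ times an average of cosines whose arguments lie within $C\alpha k\langle y\rangle$ of $\alpha-ky$. On this range $|\sin|\lesssim\alpha\langle y\rangle$. Hence

$$|c(x,y)-G_1(y)\cos(\alpha-ky)|\lesssim\alpha^2k\langle y\rangle^2G_1(y). \tag{26}$$

Replacing $c$ by $G_1(y)\cos(\alpha-ky)$ gives a Fourier multiplier with symbol $\mathfrak m$. Since $G_1$ is even and $k$ is small,

$$\operatorname{Re}\mathfrak m(\xi)=\cos\alpha\int G_1(y)\cos(ky)(1-\cos\xi y)\,dy\gtrsim\min(1,\xi^2),$$

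$$\operatorname{Im}\mathfrak m(\xi)=\sin\alpha\int G_1(y)\sin(ky)\sin(\xi y)\,dy=k\xi\sin\alpha\,\big(2D+O(k^2+\xi^2)\big).$$

It follows that $|\mathfrak m(\xi)|\gtrsim\alpha k\min(1,|\xi|)$.

For $u\in L^2(\mathbb R)$, let $[u]=\|\min(1,|\xi|)\hat u\|_{L^2}$. Then $\|u-u(\cdot-y)\|_{L^2}\lesssim\langle y\rangle[u]$. Plancherel's theorem, Minkowski's inequality and (26) give

$$\|\mathcal Lu\|_{L^2}\ge(C^{-1}\alpha k-C\alpha^2k)[u]\gtrsim\alpha k[u].$$

Take $u=\zeta(\cdot/N)v$, where $\zeta\in C_c^\infty$ equals $1$ near zero. Since $\mathcal Lv=0$,

$$\mathcal Lu(x)=\int c(x,y)\Big(\zeta\Big(\frac xN\Big)-\zeta\Big(\frac{x-y}N\Big)\Big)v(x-y)\,dy.$$

Its $L^2$ norm is $O(N^{-1/2}\|v\|_\infty)$. Letting $N\to\infty$ shows that $v=v(\cdot-y)$ for every $y$. Thus every increment of $\psi$ is constant, and $\psi$ is affine. ∎

Write the slope as $-k_\infty$. By (25) and (24),

$$k_\infty=k(1+O(\alpha)),\qquad\Delta=\hat G(k_\infty)\sin\alpha.$$

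The function $\hat G$ is strictly decreasing on a fixed interval $(0,\xi_0)$. Hence $k_\infty$ does not depend on the sequence or subsequence.

The translates of $e^{-i\Psi(r_i)}a$ converge boundedly and locally uniformly to a plane wave. Convolving with $G$ and with $\nabla G$ gives $A(r_i)\to\hat G(k_\infty)$ and $\Psi'(r_i)\to-k_\infty$. Since the original sequence was arbitrary, part 2 of the theorem follows.

Part 3 follows from (10), $\varepsilon=\alpha^{1/(16n)}$, and $1/\tan\alpha=1/\alpha+O(\alpha)$.

## 7. The incoherent core

By (17) and Lemma 6,

$$A=A_0\big(1+O(\alpha^{1/2})\big)\quad\text{uniformly},\qquad\Delta=\alpha+O(\alpha^3). \tag{27}$$

For each fixed $r_1>0$, we therefore have $A>\Delta$ on $[r_1,\infty)$ when $\alpha$ is small. It remains to show that $A$ is strictly increasing on some fixed interval $(0,r_1]$.

By (11), (22) and (27), $a\to e^{in\theta}$ as $\alpha\to0$, boundedly and locally uniformly on $\mathbb R^2\setminus\{0\}$. Put $w=Ae^{i\Psi}$.

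In case (I), $\nabla G$ is a finite measure without atoms. Hence $\nabla W$ converges locally uniformly on $\mathbb R^2$ to the continuous function $\nabla G*e^{i\theta}$. Thus $w\to A_0$ in $C^1[0,1]$, and $A_0'(0)=c_0>0$. For some fixed $r_1$ and all small $\alpha$, both $w'$ and $w/r$ lie within $c_0/4$ of $c_0$ on $(0,r_1]$. It follows that $AA'=\operatorname{Re}(\bar ww')>0$ there.

In case (II), the explicit kernel and dominated convergence give $w/r^n\to A_0/r^n$ in $C^1[0,1]$. The limit is positive. Hence $rA'/A=n+O(r)>0$ on a fixed interval $(0,r_1]$.

In both cases $A$ crosses the level $\Delta$ exactly once, at a radius $\rho\to0$. Equation (27) and $A_0\sim c_0r^n$ give $\rho\sim(\alpha/c_0)^{1/n}$.

Finally, for the Gaussian, $P(1/A_0)$ is bounded, as shown in the proof of Lemma 1. Since $|j|\lesssim\alpha/A_0$,

$$|\beta-1|\le|Z-1|\le E_r|\Phi_r|+E_r|j|\lesssim\alpha.$$

When $n=1$, we also have $A_0(r)=\frac{\sqrt\pi}2r+O(r^3)$. The equation $A_0(\rho)\beta(\rho)=\Delta$ then gives

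$$\rho=\frac{2\alpha}{\sqrt\pi}+O(\alpha^2).$$

This proves part 1 and completes the proof of the theorem. ∎
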